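# The exact recovery error for planted $k$-factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting minimum error for recovering a $k$-factor planted in a sparse Erdős–Rényi graph. The result holds for every $k$, every average degree and arbitrary edge-weight distributions. We prove that belief propagation computes the posterior marginals, so the optimum can be approached in linear time. We deduce the sharp recovery threshold of the weighted model and the behaviour of the error near it. We also show that growing $k$ does not produce a sharp all-or-nothing transition.

## 1. Introduction

### The model

Fix $k\ge1$, $\lambda>0$, a sequence $\lambda_n\to\lambda$, and probability measures $P,Q$ on $\mathbb R$. Let $H^*$ be a uniformly random $k$-regular graph on $[n]$, with $kn$ even. Add every other pair as an edge independently with probability $\lambda_n/n$. Give the edges independent weights $W_e$, with law $P$ on $H^*$ and law $Q$ elsewhere. We observe the resulting weighted graph $G$. The case $P=Q$ is the *unweighted model*.

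Write $X_e=\mathbf 1\{e\in H^*\}$. The error of an edge set $\hat H=\hat H(G)$ is $\ell(\hat H)=|\hat H\triangle H^*|/|H^*|$. Put
$$d=k+\lambda,\qquad B=\int\sqrt{dP\,dQ},\qquad w=\frac{k\,dP}{\lambda\,dQ}\in[0,\infty].$$

### Previous results

Gaudio, Sandon, Xu and Yang [1] studied the unweighted model. For constant $\lambda$, their main theorem says that the minimum error is $o(1)$ if $k\lambda\le1$, and is bounded away from $0$ and $1$ if $k\lambda>1$. In the latter case their pruning algorithm has limiting error $(1-\rho)^2$, where $\rho<1$ solves $\rho=e^{-\lambda(1-\rho^k)}$. Their open problems include the exact minimum error, the weighted model, and growing $k$. They expect an all-or-nothing transition when $k$ grows fast enough.

For weighted bipartite matchings ($k=1$), Ding, Wu, Xu and Yang [2] proved that the threshold for almost exact recovery is $\lambda B^2=1$. For exponential weights on the complete bipartite graph, they showed that the optimal error is $\exp(-\Theta(\varepsilon^{-1/2}))$ at distance $\varepsilon$ past the threshold. In that dense model, Moharrami, Moore and Xu [3] computed the error of maximum likelihood. The recent preprint [4] studies noisy maximum likelihood. Hou and Liu [5] treat general hidden graphs, on a logarithmic scale that does not distinguish constant values of $\lambda$.

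Semerjian, Sicuro and Zdeborová [6] for $k=1$, and Sicuro and Zdeborová [7] for all $k$, conjectured that belief propagation is asymptotically exact. They also located the weighted threshold heuristically. To my knowledge, the limiting optimal error in the partial recovery phase was not known for any $k$.

### Results

Let $e_j$ be the elementary symmetric polynomials, and set
$$\Gamma(y)=e_{k-1}(y)/e_k(y).$$
Equivalently, $\Gamma(y)=\mathbb P(\Sigma=k-1)/\mathbb P(\Sigma=k)$, where $\Sigma$ is a sum of independent Bernoulli variables with odds $y_i$. This extends $\Gamma$ continuously, with values in $[0,\infty]$, to vectors with at least $k-1$ positive entries and at most $k$ infinite entries.

With $g(y)=y/(1+y)$, *belief propagation* (BP) is
$$L^0_{u\to v}=1,\qquad L^{t+1}_{u\to v}=\Gamma\big(w(W_{su})L^t_{s\to u}:s\sim u,\ s\ne v\big),$$
$$q^t_{uv}=g\big(w(W_{uv})L^t_{u\to v}L^t_{v\to u}\big).$$
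By induction, messages are almost surely positive on planted edges and finite on unplanted edges, so these expressions are well defined. Using prefix and suffix products, one iteration takes $O(k|E(G)|)$ arithmetic operations.

Given laws $\mu=(\mu_1,\mu_0)$ on $(0,\infty]$ and $[0,\infty)$, take the following independent variables:

- copies $Y_i$ of $Y=w(W)L$, where $(W,L)\sim P\otimes\mu_1$;
- copies $Z_j$ of $Z=w(W)L$, where $(W,L)\sim Q\otimes\mu_0$;
- $N\sim\mathrm{Poisson}(\lambda)$.

Let $(\mathcal T\mu)_x$ be the law of $\Gamma(Y_1,\dots,Y_{k-x},Z_1,\dots,Z_N)$ for $x\in\{0,1\}$. Section 2 shows that $\mu^t=\mathcal T^t(\delta_1,\delta_1)$ converges to a fixed point $\mu^\infty$. For independent $W\sim P$ and $L,L'\sim\mu_1^\infty$, put $R=w(W)LL'$ and
$$\mathsf{err}=\mathbb E\min(1,1/R),\qquad \mathsf{mmse}=\mathbb E\frac1{1+R}.$$
Note that $\mathsf{err}/2\le\mathsf{mmse}\le\mathsf{err}$. We write $\mathbb H$ for entropy and $h$ for the binary entropy function.

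**Theorem 1 (exact error).** For all $k,\lambda,P,Q$, the following hold.

**(a)** BP computes the posterior marginals:
$$\lim_{t\to\infty}\limsup_{n\to\infty}\frac1n\,\mathbb E\sum_{e\in E(G)}\big|\mathbb P(e\in H^*\mid G)-q^t_e\big|=0.$$
This remains true if one also conditions on any discrete variable $\Xi_n$ with $\mathbb H(\Xi_n)=o(n)$.

**(b)** We have
$$\min_{\hat H}\mathbb E\,\ell(\hat H)\to\mathsf{err},\qquad \min_{\hat X}\frac{\mathbb E\|X-\hat X(G)\|_2^2}{|H^*|}\to\mathsf{mmse}.$$
For each $\delta>0$, every estimator has $\ell\ge\mathsf{err}-\delta$ with high probability. For a sufficiently large fixed $t$, the estimator $\{e:q_e^t>1/2\}$ has $\ell\le\mathsf{err}+\delta$ with high probability.

**(c)** A posterior sample $\tilde H$ satisfies $|\tilde H\cap H^*|/|H^*|\to1-\mathsf{mmse}$ in probability.

**(d)** $\mathbb H(H^*\mid G)/n$ converges to the constant $s$ in (4). The quantities $\mathsf{err}$, $\mathsf{mmse}$ and $s$ are continuous in $\lambda$.

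**Theorem 2 (threshold and critical behaviour).**

**(a)** Almost exact recovery is possible, that is, $\mathsf{err}=0$, if and only if $k\lambda B^2\le1$.

**(b)** In the unweighted model, pruning is strictly suboptimal whenever $k\lambda>1$. If $k\lambda=1+\varepsilon$ with $0<\varepsilon\le1$, then
$$\Big(\frac{\varepsilon}{24k}\Big)^2\le\mathsf{err}<(1-\rho)^2\le\Big(\frac{2\varepsilon}k\Big)^2.$$

**(c)** Fix $k,P,Q$ with $B>0$. Let $\sigma^2$ be the variance of $\log(dP/dQ)$ under $\sqrt{dP\,dQ}/B$, which is always finite. If $\sigma>0$ and $k\lambda B^2=1+\varepsilon$, then as $\varepsilon\downarrow0$,
$$\mathsf{err}=\exp\Big(-\frac{\pi\sigma+o(1)}{2\sqrt\varepsilon}\Big).$$

Both theorems also hold, with the same constants, in two variants:

- $k=2$ and $H^*$ is a uniform Hamilton cycle;
- $H^*$ is a uniform $k$-factor of $K_{n/2,n/2}$, and the other cross pairs appear with probability $2\lambda_n/n$.

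**Theorem 3 (growing $k$).** Consider the unweighted model with any $1\le k\le n/2$ and any background edge probability $p$. Put $\alpha=k/(n-1)$ and $\gamma=\alpha/(\alpha+(1-\alpha)p)$. For an absolute constant $C$,
$$1-\gamma-\frac{C\log 2k}{k}\le\min_{\hat X}\frac{\mathbb E\|X-\hat X(G)\|_2^2}{|H^*|}\le1-\gamma.$$

For example, if $k\to\infty$, $k=o(n)$ and $p=ck/n$, the normalized error tends to $c/(1+c)$. Thus there is no sharp all-or-nothing threshold in $p$.

The dense exponential model of [2,3] is outside the scope of these theorems.

### Method

Correlation decay, which Salez [8] proved for subgraphs with degrees *at most* $k$, fails here. On a tree, the boundary edges of a ball determine the $k$-factor inside it. We compare entropies instead.

A counting argument in the style of Bordenave and Caputo [9] bounds $\mathbb H(X\mid G)$ below by the Bethe entropy of the BP marginals. A second inequality bounds it above by the Bethe entropy of the true marginals. The BP marginals are conditional expectations of the true ones, and the Bethe entropy is concave. Equality must therefore hold in Jensen's inequality, and this forces the two sets of marginals to agree.

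## 2. The limiting tree

Planted edges have *type* $1$ and unplanted edges have type $0$. A *branch of type $x$* is a random rooted tree whose root has $k-x$ planted child edges and $\mathrm{Poisson}(\lambda)$ unplanted child edges. Each child edge has an independent weight and leads to an independent branch of that edge's type. To *observe* a tree is to see its shape and weights, but not its types.

Let $(T,o)$ be a branch of type $0$. The *edge tree* consists of an edge of type $\xi\sim\mathrm{Bernoulli}(k/d)$ and weight $W$, with an independent branch of type $\xi$ at each end. By the Mecke formula for Poisson processes,
$$\mathbb E\sum_{e\ni o}F(T,e)=d\,\mathbb E F(\text{edge tree}).\tag{1}$$

We use the standard local convergence of sparse random graphs; see [10] for the regular part. For fixed $r$, the radius-$r$ ball around a uniform vertex of $G$, with types and weights, converges in total variation to the ball in $T$. Balls around two independent vertices are asymptotically independent, and degrees have bounded moments. Hence vertex averages of local statistics of size $O(\deg)$ converge in $L^2$. The same holds in both variants.

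Suppose each child edge of the root carries an observation with density $\pi_1$ or $\pi_0$, according to its type. List the children in uniformly random order. In a branch of type $x$, the list $(c_1,\dots,c_j)$ has density
$$\frac{e^{-\lambda}(k-x)!}{j!\,k^{k-x}}\sum_{|S|=k-x}\ \prod_{i\in S}k\pi_1(c_i)\prod_{i\notin S}\lambda\pi_0(c_i).\tag{2}$$
The prefactor is the same for $x=0$ and $x=1$. So the likelihood ratio of type $1$ against type $0$ is $\Gamma\big((k\pi_1(c_i)/\lambda\pi_0(c_i))_i\big)$.

By induction, the message $L^t$ leaving a branch is the likelihood ratio of its first $t$ observed generations. Its law under type $x$ is $\mu^t_x$. By martingale convergence, $L^t$ converges almost surely under both types to the likelihood ratio $L$ of the whole observed branch. This limit is positive under type $1$ and finite under type $0$.

By continuity of $\Gamma$, all messages on $T$ converge and their limits satisfy the BP recursion. In particular, $\mu^t\to\mu^\infty=\mathcal T\mu^\infty$. Write $q_e=\lim_t q^t_e$. On the edge tree, $q$ is the posterior probability that $\xi=1$.

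At a vertex $v$, let $y_u=w(W_{uv})L_{u\to v}$. Let $\pi_y$ be the law of independent Bernoulli variables with odds $y_u$, conditioned to sum to $k$. The recursion shows that $\pi_y$ has marginals $q_{\partial v}=(q_e)_{e\ni v}$. In particular, $\sum_{e\ni v}q_e=k$. At $v=o$, formula (2) shows in the limit that $\pi_y$ is the law of $X_{\partial o}$ given the observed tree.

Call an edge *fractional* if $0<q_e<1$. On all other edges, $q_e=X_e$. Call the edge from $v$ to a child $u$ *soft* if $0<y_u<\infty$. The definition of $\Gamma$ gives
$$\begin{aligned}\text{under type 1:}&\quad L<\infty\iff\text{some unplanted child edge is soft};\\ \text{under type 0:}&\quad L>0\iff\text{some planted child edge is soft}.\end{aligned}\tag{3}$$

**Lemma 4.** Almost surely, $T$ has no bi-infinite path of fractional edges on which every vertex has exactly two fractional edges.

*Proof.* Types alternate along such a path, because consecutive edges satisfy $X_e+X_f=q_e+q_f=1$. If $\pi_y$ has a fractional marginal, then its fractional coordinates are exactly those with $0<y_u<\infty$. The path therefore contains an alternating ray, directed away from $o$, on which the next edge is always the only soft child edge.

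Let $\alpha_x$ be the probability, given $0<L<\infty$, that such a ray starts at the root of a type-$x$ branch with an edge of type $1-x$. If the conditioning events are null, there is nothing to prove. The number $N'$ of soft unplanted child edges is Poisson. By (3) and the independence of branches,
$$\alpha_1\le\mathbb P(N'=1\mid N'\ge1)\,\alpha_0,\qquad \alpha_0\le\alpha_1.$$
The conditional probability is less than $1$, so $\alpha_0=\alpha_1=0$. ∎

## 3. Concavity of the Bethe entropy

Let $\Delta_D=\{x\in[0,1]^D:\sum_i x_i=k\}$. For $x\in\Delta_D$, let $\Phi(x)$ be the largest entropy of a random $k$-subset of $[D]$ with marginals $x$. Put
$$\varphi(x)=\Phi(x)-\tfrac12\sum_ih(x_i).$$
Then $|\varphi|\le D$. For $k=1$, the concavity of $\varphi$ is due to Vontobel [11].

**Lemma 5.**

1. For each $i$, the function $\Phi(x)-h(x_i)$ is concave.
2. The function $\varphi$ is continuous and concave.
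3. Let $U\in\Delta_D$ be random with mean $x$, and suppose $\mathbb E\varphi(U)=\varphi(x)$. If $x$ has at least three fractional coordinates, then $U=x$ almost surely.

*Proof.* The function in part 1 is the maximum of $\mathbb H(S\mid\mathbf 1\{i\in S\})$ over laws with marginals $x$. Conditional entropy is concave in the joint law, so part 1 follows.

The function $\Phi$ is upper semicontinuous by compactness. It is lower semicontinuous because it is concave on a polytope.

Now let $x$ lie in the relative interior of a face of positive dimension. Delete the coordinates equal to $0$ or $1$, and adjust $D$ and $k$, so that $1\le k\le D-1$. By exponential-family duality, the maximizing law is $\pi_y$ for a positive finite vector $y$. Moreover, if $C$ is its covariance matrix and $\sum_i v_i=0$, then
$$-\nabla^2\Phi(x)[v,v]=\sup_u\,(2u\cdot v-u^{\mathsf T}Cu).$$
For $i\ne j$, Newton's inequalities give
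$$C_{ij}=\frac{y_iy_j\,(e_{k-2}e_k-e_{k-1}^2)(y_{-ij})}{e_k(y)^2}<0,$$
where $y_{-ij}$ omits coordinates $i,j$ and $e_{-1}=0$. The rows of $C$ sum to zero, so
$$2\sum_iC_{ii}u_i^2-u^{\mathsf T}Cu=\sum_{i<j}|C_{ij}|(u_i+u_j)^2.$$
Take $u_i=v_i/(2C_{ii})$. Since $C_{ii}=x_i(1-x_i)=-1/h''(x_i)$, we obtain
$$-\nabla^2\varphi(x)[v,v]\ge\sum_{i<j}|C_{ij}|(u_i+u_j)^2.$$
The right side is nonnegative, which proves part 2.

It is positive if $D\ge3$ and $v\ne0$. In that case $\varphi$ lies strictly below its tangent plane at $x$ at every other point of the closed face. In part 3, $U$ lies in this face almost surely, so $U=x$. ∎

Define
$$s=\mathbb E\,\varphi(q_{\partial o}).\tag{4}$$
The law $\pi_y$ maximizes entropy among laws with its marginals. Hence the entropy of $X_{\partial o}$ given the observed tree is $\mathbb E\Phi(q_{\partial o})$. By (1) and martingale convergence, $s=\lim_t s_t$, where
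$$s_t=\mathbb H(X_{\partial o}\mid\text{first $t+1$ observed generations})-\frac d2\,\mathbb Eh(q^t),\tag{5}$$
and $q^t$ is evaluated on the edge tree.

## 4. An upper bound on entropy

Dong and Jain [12] proved a sharp inequality of the following kind for perfect matchings in bipartite graphs of given girth. Like them, we track the Bethe entropy under conditioning. Our version allows every $k$ and a few short cycles.

For an edge $e$, let $U_j(e)$ be the set of vertices at distance less than $j$ from an endpoint of $e$. Call $e$ *$r$-bad* if $U_r(e)$ does not induce a tree.

**Proposition 6.** Let $X$ be any random $k$-factor of a finite graph $(V,E)$, with marginals $p$. For every $r\ge1$,
$$\mathbb H(X)\le\sum_v\varphi(p_{\partial v})+\Big(\frac{|E|}{2r}+\#\{r\text{-bad edges}\}\Big)\log2.$$

*Proof.* Let $A_\tau$ contain each edge independently with probability $\tau$. For any set function $F$, differentiating $\mathbb EF(A_\tau)$ gives
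$$F(\emptyset)-F(E)=\sum_e\int_0^1\mathbb E\big[F(A_\tau\setminus e)-F(A_\tau\cup e)\big]\,d\tau.\tag{6}$$
Put $p^A=\mathbb E[X\mid X_A]$. We compare the increments of
$$F_1(A)=\mathbb H(X\mid X_A),\qquad F_2(A)=\mathbb E\sum_v\varphi(p^A_{\partial v}).$$
Both vanish at $A=E$.

Fix $A$ and $e\notin A$. For vertices $v$ and edges $f$, set
$$J_v=\mathbb E\big[\Phi(p^A_{\partial v})-\Phi(p^{A\cup e}_{\partial v})\big],\qquad J_f=\mathbb E\big[h(p_f^A)-h(p_f^{A\cup e})\big]=I(X_e;X_f\mid X_A).$$
Adding $e$ to $A$ decreases $F_1$ by $J_e\le\log2$. It decreases $F_2$ by
$$\mathcal D=\sum_v\Big(J_v-\frac12\sum_{f\ni v}J_f\Big).$$
By Lemma 5 and Jensen's inequality, every summand is nonnegative, and $J_v\ge J_f$ whenever $f\ni v$. For a bad edge $e$, we use only $\mathcal D\ge0\ge J_e-\log2$.

Suppose $e$ is not bad, and let $1\le j\le r$. Keep only the summands with $v\in U_j(e)$. Bound each $J_v$ below by $J_f$, where $f$ is the edge from $v$ toward $e$, taking $f=e$ at both endpoints of $e$. This uses $e$ twice and every other edge inside $U_j(e)$ once. Thus
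$$\mathcal D\ge J_e-\frac12\sum_{f\text{ leaving }U_j(e)}J_f.$$
These boundary sets are disjoint for different $j$. Averaging over $j$ gives
$$\mathcal D\ge J_e-\frac1{2r}\sum_{f\ne e}I(X_e;X_f\mid X_A).$$

Finally, apply (6) on the ground set $E\setminus e$ to the function $A\mapsto\mathbb H(X_e\mid X_A)$. Since $I(X_e;X_f\mid X_A)=0$ for $f\in A$,
$$\sum_{f\ne e}\int_0^1\mathbb E\, I(X_e;X_f\mid X_{A_\tau\setminus e})\,d\tau\le\sum_{f\ne e}\int_0^1\mathbb E\, I(X_e;X_f\mid X_{A_\tau\setminus\{e,f\}})\,d\tau\le\log2.$$
Substituting these bounds into (6) for $F_1$ and $F_2$ proves the claim. ∎

## 5. A lower bound on entropy

**Proposition 7.** $\liminf_n\mathbb H(X\mid G)/n\ge s$.

*Proof.* Fix $t,D\ge1$. Choose nested finite partitions of $\mathbb R$ that generate the Borel sets, and let $[W]$ be the cell of $W$ in the $D$-th partition. Order the edges at each vertex independently and uniformly, both in $G$ and in the trees. Let $G'$ consist of the graph, these orders and the quantized weights. We estimate $\mathbb H(X\mid G')=\mathbb H(X,G')-\mathbb H(G')$.

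**Finite descriptions of neighbourhoods.** Let $K^0_{u\to v}$ be a constant. Let $K^{j+1}_{u\to v}$ be the ordered list
$$\big(([W_{su}],K^j_{s\to u}):s\sim u,\ s\ne v\big)$$
if its length is at most $D$, and a special symbol otherwise. Each $K^j$ takes finitely many values. By induction, $K^j_{u\to v}$ is a function of $K^{j+1}_{u\to v}$.

Let $O_v$ be the ordered list of the pairs $([W_{uv}],K^t_{u\to v})$ over all neighbours $u$ of $v$. Label the half-edge from $v$ to $u$ by
$$([W_{uv}],K^t_{u\to v},K^t_{v\to u}).$$
Then $O_v$ determines all labels at $v$. Let $O$ be the list at the root of $T$, and let $\mathbf a$ be the label on the edge tree.

**The entropy of $G'$.** Let $N_a$ count the half-edges with label $a$. Given all the $O_v$, the graph $G'$ is determined by a pairing of half-edges that matches labels $(z,K,K')$ with labels $(z,K',K)$. There are at most $\prod_a\sqrt{N_a!}$ such pairings; for self-paired labels use $(N-1)!!\le\sqrt{N!}$. Thus, for a uniform vertex $V$,
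$$\mathbb H(G')\le n\,\mathbb H(O_V)+\frac12\,\mathbb E\sum_a\log N_a!.$$

We claim that $\limsup_n\mathbb H(O_V)\le\mathbb H(O)$. These lists are words over an alphabet of some finite size $A$. Let $\pi$ be the law of $O$, and let $\pi'$ give mass $2^{-j-1}A^{-j}$ to each word of length $j$. For $0<\eta<1$,
$$\mathbb H(O_V)\le-\mathbb E\log\big((1-\eta)\pi(O_V)+\eta\pi'(O_V)\big).$$
The integrand is $O(\deg V)$. By local convergence, the right side has a limit of at most $\mathbb H(O)-\log(1-\eta)$. Letting $\eta\to0$ proves the claim.

By (1), $N_a/n\to d\,\mathbb P(\mathbf a=a)$ in $L^2$. Also, $\mathbb E\sum_aN_a=(k+\lambda_n)n+O(1)$. Put
$$\Lambda_n=\frac{(k+\lambda_n)n}2\log n+\frac{dn}2\log\frac de.$$
Stirling's formula gives
$$\mathbb H(G')\le\Lambda_n+n\Big(\mathbb H(O)-\frac d2\mathbb H(\mathbf a)\Big)+o(n).\tag{7}$$

**The joint entropy.** Put $\alpha=\mathbb H([W]\mid\xi)$. The planted graph, the added edges, the orders and the weights contribute, respectively and up to $o(n)$,
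$$\frac{kn}2\log\frac{kn}e-n\log k!,\qquad\frac{\lambda_nn}2\log\frac{en}{\lambda_n},\qquad n\,\mathbb E\log(\deg o)!,\qquad\frac{dn}2\alpha.$$
The first expression is the standard count of regular graphs [10].

A given value of the ordered word $X_{\partial o}$ with $j$ zeros has probability $e^{-\lambda}\lambda^jk!/(k+j)!$. Hence
$$\mathbb H(X_{\partial o})=\lambda-\lambda\log\lambda-\log k!+\mathbb E\log(\deg o)!.$$
Also $d\,\mathbb H(\xi)=d\log d-k\log k-\lambda\log\lambda$. Adding the four contributions gives
$$\mathbb H(X,G')=\Lambda_n+n\Big(\mathbb H(X_{\partial o})-\frac d2\mathbb H(\xi)+\frac d2\alpha\Big)+o(n).\tag{8}$$

**Cancellation.** Let $\alpha'=\mathbb H(K^t\mid\xi)$ for one side of the edge tree. Weights and branches are independent given the types, so
$$\mathbb H(O)+\mathbb H(X_{\partial o}\mid O)=\mathbb H(X_{\partial o})+d(\alpha+\alpha'),$$
$$\mathbb H(\mathbf a)+\mathbb H(\xi\mid\mathbf a)=\mathbb H(\xi)+\alpha+2\alpha'.$$
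When we subtract (7) from (8), both $\alpha$ and $\alpha'$ cancel:
$$\liminf_n\frac{\mathbb H(X\mid G')}n\ge\mathbb H(X_{\partial o}\mid O)-\frac d2\mathbb H(\xi\mid\mathbf a).\tag{9}$$

**Removing the quantization.** Given $(X,G')$, the exact weights are independent. Mutual information is at most the expected relative entropy to any reference law. Take as reference the product over edges of the law of $W$ given $[W]$ on the edge tree. This gives
$$\mathbb H(X\mid G')-\mathbb H(X\mid G)=I\big(X;(W_e)_e\mid G'\big)\le\frac{dn}2\,I(\xi;W\mid[W])+o(n).$$
As $D\to\infty$, martingale convergence shows that $I(\xi;W\mid[W])\to0$ and that the right side of (9) tends to $s_t$. Now let $t\to\infty$.

**The variants.** The number $(n-1)!/2$ of Hamilton cycles gives the same expression (8). In the bipartite model, the number of pairings is at most $\prod_aN_a'!$, where $N_a'$ counts half-edges on the left side. The logarithm of the number of possible planted graphs is $\log\big((kn/2)!/(k!)^n\big)+O(1)$. Both (7) and (8) then hold with $\Lambda_n-\frac{dn}2\log2$ in place of $\Lambda_n$. ∎

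## 6. Proof of Theorem 1

**Part (a) and the entropy limit.** Let $p=\mathbb E[X\mid G,\Xi_n]$. Note that $\mathbb H(X\mid G,\Xi_n)=\mathbb H(X\mid G)-o(n)$.

By a diagonal argument, it suffices to work along an arbitrary sequence of pairs $(n,t)$ with $t\to\infty$, along which the radius-$2t$ ball of $G$ is within total variation distance $o(1)$ of the ball in $T$.

Mark each edge by $(X_e,q^t_e,p_e)$, forget the weights, and root the graph uniformly. The marks lie in a compact set. Along a subsequence there is therefore a local weak limit $(T,o,X,q,p)$, where $(T,o,X,q)$ has the law from Section 2.

Order the root edges uniformly. Since $q^t$ is a function of $G$, we have $\mathbb E[(p_{\partial V}-X_{\partial V})\cdot F(q^t_{\partial V})]=0$ for bounded continuous $F$. Passing to the limit gives
$$\mathbb E[p_{\partial o}\mid q_{\partial o}]=\mathbb E[X_{\partial o}\mid q_{\partial o}]=q_{\partial o}.\tag{10}$$

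Apply Proposition 6 to the law of $X$ given $(G,\Xi_n)$. For fixed $r$, the expected number of $r$-bad edges is $o(n)$. Let $n\to\infty$ and then $r\to\infty$. Together with Proposition 7, (10) and concavity, this yields
$$s\le\liminf\frac{\mathbb H(X\mid G)}n\le\limsup\frac{\mathbb H(X\mid G)}n\le\mathbb E\varphi(p_{\partial o})\le\mathbb E\varphi(q_{\partial o})=s.$$
This proves the entropy limit and gives equality in Jensen's inequality. By (10) and Lemma 5(3), almost surely the following hold at $v=o$:

- $p_e=q_e$ on every non-fractional edge at $v$;
- $p_{\partial v}=q_{\partial v}$ if $v$ has at least three fractional edges.

A local limit of uniformly rooted finite graphs is unimodular. In a unimodular network, a property that holds almost surely at the root holds almost surely at every vertex [13, Lemma 2.3]. So both statements hold at all vertices.

Suppose that $p_e\ne q_e$ for some edge $e$. The function $p-q$ sums to zero at each vertex. Each endpoint of $e$ therefore has another edge with $p\ne q$, and it has exactly two fractional edges. Continuing in both directions produces a path excluded by Lemma 4. Hence $p=q$ almost surely. Uniform integrability of the degree now gives (a).

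**Parts (b) and (c).** From now on let $p=\mathbb E[X\mid G]$. For Lipschitz $F$, part (a), local convergence and (1) give
$$\frac1{|H^*|}\sum_{e\in E(G)}F(p_e)\to\frac dk\,\mathbb EF(q)\quad\text{in }L^1,$$
with $q$ evaluated on the edge tree. We have $\mathbb E[\xi\mid q]=q$, and given $\xi=1$, the variable $q$ has the law of $g(R)$. So if $F(0)=0$, the limit equals $\mathbb E[F(g(R))/g(R)]$.

The choices $F(p)=\min(p,1-p)$, $p(1-p)$ and $p^2$ give $\mathsf{err}$, $\mathsf{mmse}$ and $1-\mathsf{mmse}$. The first two sums are the minimum conditional risks. The third is the conditional mean overlap of $H^*$ and $\tilde H$.

For concentration, choose an edge $f=f(G)$ maximizing $\sum_e|\mathrm{Cov}(X_e,X_f\mid G)|$. We have
$$\mathbb E\Big[\big|\mathbb E[X_e\mid G,X_f]-p_e\big|\ \Big|\ G\Big]=2\,|\mathrm{Cov}(X_e,X_f\mid G)|.$$
Applying (a) with and without $\Xi_n=X_f$ shows that the maximized sum has expectation $o(n)$. Hence
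$$\sum_{e,f}|\mathrm{Cov}(X_e,X_f\mid G)|=o(n^2)\quad\text{in probability}.$$
This sum bounds the conditional variance of $|\hat H\triangle H^*|$ for every estimator. Twice this sum bounds the conditional variance of $|\tilde H\cap H^*|$. Chebyshev's inequality gives (c) and the high-probability lower bound in (b).

For fixed $t$, the error of $\{e:q_e^t>1/2\}$ is a local statistic. It converges in probability to $(d/k)\,\mathbb E\min(q^t,1-q^t)$, which tends to $\mathsf{err}$ as $t\to\infty$.

**Continuity.** Let $\lambda^{(j)}\to\lambda$. Choose increasing $n_j$ so that the minimum risk at size $n_j$ and parameter $\lambda^{(j)}$ is within $1/j$ of $\mathsf{err}(\lambda^{(j)})$. Applying (b) to a sequence with $\lambda_{n_j}=\lambda^{(j)}$ gives $\mathsf{err}(\lambda^{(j)})\to\mathsf{err}(\lambda)$. The same argument applies to $\mathsf{mmse}$ and $s$. ∎

## 7. Proof of Theorem 2

If $B=0$, then $R=\infty$ almost surely and $\mathsf{err}=0$. Assume $B>0$, and put $\beta=\sqrt{k\lambda}\,B$. Let $\nu$ be the law of $\log w$ under $\sqrt{dP\,dQ}/B$. Then
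$$\int e^{z/2}\,d\nu\le k/\beta,\qquad\int e^{-z/2}\,d\nu\le\lambda/\beta.$$
So $\nu$ has exponential tails, and its variance is $\sigma^2<\infty$. Changing $\lambda$ only translates $\nu$. All constants below are uniform for $\lambda$ in compact subsets of $(0,\infty)$.

The link with branching random walks comes from [6]. The cosine test functions are suggested by the cutoff heuristic of Brunet and Derrida [14].

### 7.1 Two inequalities for the recursion

An *experiment* is an observation whose law depends on the type. We identify it with the pair $\mu$ of laws of its likelihood ratio $L$. By (2), $\mathcal T$ maps experiments to experiments.

Write $\mu\preceq\mu'$ if the first observation can be simulated from the second without knowing the type. The map $\mathcal T$ preserves this order, since the simulation can be performed at each child.

Define a measure $m=m_\mu$ on $\mathbb R$ by
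$$\int F\,dm=\mathbb E_1[L^{-1/2}F(\log L);L<\infty]=\mathbb E_0[L^{1/2}F(\log L);L>0].$$
Then $\int e^{\pm x/2}dm\le1$. The mass $b(\mu)$ of $m$ is the Hellinger affinity of the experiment. The definitions give
$$k\,\mathbb E[Y^{-1/2}F(\log Y);Y<\infty]=\lambda\,\mathbb E[Z^{1/2}F(\log Z);Z>0]=\beta\int F\,d(\nu*m).$$

Define $\mathsf{err}(\mu)$ by using $\mu$ in place of $\mu^\infty$. Since $\min(1,1/R)=R^{-1/2}e^{-|\log R|/2}$,
$$\mathsf{err}(\mu)=\frac\beta k\iint e^{-|x+y|/2}\,m(dx)\,(\nu*m)(dy).\tag{11}$$
This is $d/k$ times the Bayes error for guessing $\xi$ from $W$ and two independent observations. By data processing, $\mu\preceq\mu'$ implies $b(\mu)\ge b(\mu')$ and $\mathsf{err}(\mu)\ge\mathsf{err}(\mu')$.

Write $b=b(\mu^\infty)$. We have $\mathsf{err}(\mu^t)\to\mathsf{err}$. Also $b(\mu^t)\to b$, because $\mathbb E_0L^t\le1$ gives uniform integrability.

Every $k$-subset of $(Y_1,\dots,Y_{k-1},Z_1,\dots,Z_N)$ contains some $Z_j$. Hence $1/\Gamma\le\sum_jZ_j$. A concave function $\psi\ge0$ on $[0,\infty)$ with $\psi(0)=0$ is nondecreasing and subadditive. Therefore
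$$\mathbb E_{(\mathcal T\mu)_1}\psi(1/L)\le\mathbb E\,\psi\Big(\sum_jZ_j\Big)\le\lambda\,\mathbb E\psi(Z).\tag{12}$$
Taking $\psi(y)=\sqrt y$ gives $b(\mathcal T\mu)\le\beta\,b(\mu)$. This is strict if $b(\mu)>0$, since two of the $Z_j$ are then positive with positive probability. At the fixed point, it follows that
$$\beta\le1\ \Longrightarrow\ b=0\ \Longrightarrow\ \mathsf{err}=0.$$

For a bound in the other direction, restrict to the event that all $Y_i$ are infinite and exactly one $Z_j$ is positive. On this event $\Gamma=1/Z_j$. For $F\ge0$, we obtain
$$\int F\,dm_{\mathcal T\mu}\ge\zeta(\mu)\,\beta\int F(-y)\,(\nu*m_\mu)(dy),\tag{13}$$
where
$$\zeta(\mu)=\mathbb P(Y=\infty)^{k-1}e^{-\lambda\mathbb P(Z>0)}\ge1-\kappa(\mu),\qquad\kappa(\mu)=k\,\mathbb P(Y<\infty)+\lambda\,\mathbb P(Z>0).$$

**Lemma 8.** If $b>0$, then $c\,b^2/\log(2/b)\le\mathsf{err}\le\beta b^2/k$ for a constant $c>0$.

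*Proof.* The upper bound follows from (11).

At the fixed point, $\mathbb P(Y=\infty)\ge e^{-\lambda}$ by (3), so $\zeta\ge e^{-k\lambda}$. Combining (11) and (13) gives
$$\mathsf{err}\ge c'\iint e^{-|y-y'|/2}\,(\nu*m)(dy)\,(\nu*m)(dy').$$
The measure $\nu*m$ has mass $b$, and $\int e^{|y|/2}d(\nu*m)\le d/\beta$. So at least half of its mass lies in $O(\log(2/b))$ unit intervals. Restrict the double integral to pairs in the same interval and apply Cauchy–Schwarz. ∎

### 7.2 Perfect recovery is unstable when $\beta>1$

**Lemma 9.** Let $J\subset[-M,M]$ be a closed interval, possibly a point. Let $f\ge0$ be a bounded Borel function that vanishes outside $J$ and is not identically zero. Suppose that, for some $0<\eta\le1$,
$$\beta\int f(-x-z)\,\nu(dz)\ge(1+\eta)f(x)\qquad(x\in J).$$
Then, for arbitrarily large $t$, there is an experiment $\tilde\mu\succeq\mu^t$ with $m_{\tilde\mu}$ supported in $J$ and $\kappa(\tilde\mu)>\eta/4$. In particular,
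$$b\ge\frac{\eta}{4d}\,e^{-M/2}.$$

*Proof.* Choose $x_0$ with $f(x_0)>0$, and a small $a>0$. Let $\tilde\mu^0$ be the experiment with measure $a\delta_{x_0}$. Explicitly, it outputs $L=e^{x_0}$ with probability $ae^{x_0/2}$ under type $1$ and $ae^{-x_0/2}$ under type $0$. Otherwise it reveals the type.

Obtain $\tilde\mu^{t+1}$ from $\mathcal T\tilde\mu^t$ by also revealing the type whenever $\log L\notin J$. This restricts the associated measure to $J$. Since $\mu^0$ carries no information, induction gives $\tilde\mu^t\succeq\mu^t$.

While $\kappa(\tilde\mu^t)\le\eta/4$, inequality (13) shows that $\int f\,dm_{\tilde\mu^t}$ grows at each step by a factor of at least
$$(1-\eta/4)(1+\eta)\ge1+\eta/2.$$
The integral starts positive and never exceeds $\sup f$. So $\kappa(\tilde\mu^t)>\eta/4$ for some $t$.

On the other hand, $\mathbb P_1(L<\infty)=\int e^{x/2}dm$ and $\mathbb P_0(L>0)=\int e^{-x/2}dm$. Hence
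$$\kappa(\tilde\mu^t)\le d\,e^{M/2}\,b(\tilde\mu^t)\le d\,e^{M/2}\beta^ta.$$
The time $t$ found above therefore tends to infinity as $a\to0$. At that time, $b(\mu^t)\ge b(\tilde\mu^t)\ge\eta e^{-M/2}/(4d)$. ∎

We now construct $f$. For small $\theta>0$, put $\omega=\pi/(2\theta)$ and
$$\chi=\int_{|z|\le\omega}e^{i\theta z}\,\nu(dz).$$
The exponential tails of $\nu$ give $|\chi|=1-\sigma^2\theta^2/2+O(\theta^3)$ and $\arg\chi=O(\theta)$. Set $x_0=-\arg\chi/(2\theta)=O(1)$ and $J=[x_0-\omega,x_0+\omega]$. Let
$$f(x)=\cos(\theta(x-x_0))\,\mathbf 1_J(x).$$
We have $f(y)\ge\cos(\theta(y-x_0))$ whenever $|y-x_0|\le3\omega$. This applies to $y=-x-z$ when $x\in J$ and $|z|\le\omega$. Thus, for $x\in J$,
$$\int f(-x-z)\,\nu(dz)\ge\int_{|z|\le\omega}\cos\big(\theta(x-x_0)+\theta z-\arg\chi\big)\,\nu(dz)=|\chi|\,f(x).\tag{14}$$
If $\beta>1$, then $\beta|\chi|>1$ for small $\theta$. Lemmas 9 and 8 give $\mathsf{err}>0$. This completes the proof of **part (a)**.

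### 7.3 The unweighted model

Let $k\lambda=1+\varepsilon>1$. Here $\nu$ is the point mass at $\log(k/\lambda)$. Put $x_0=-\frac12\log(k/\lambda)$.

By (3), $\mathbb P_1(L=\infty)$ solves the equation defining $\rho$. It is less than $1$ by part (a), so it equals $\rho$. Thus $\mathsf{err}\le\mathbb P(R<\infty)=(1-\rho)^2$.

Equality would force $R\le1$ whenever $R$ is finite. Then $m=m_{\mu^\infty}$ would be supported in $(-\infty,x_0]$. By (13), $m$ dominates a positive multiple of its reflection about $x_0$, so it would be supported on $\{x_0\}$. But with positive probability all $Y_i$ are infinite and exactly two $Z_j$ are positive. This would give $L=e^{x_0}/2$, a contradiction. Hence $\mathsf{err}<(1-\rho)^2$.

With $z=-k\log\rho$, the equation for $\rho$ becomes $1+\varepsilon=z/(1-e^{-z})\ge1+z/2$. Therefore $1-\rho\le z/k\le2\varepsilon/k$.

For the lower bound, let $\varepsilon\le1$. Apply Lemma 9 with $J=\{x_0\}$, $f=\mathbf 1_J$ and $\eta=\beta-1$. For the resulting experiment $\tilde\mu$, write $u=\mathbb P_1(L<\infty)$. Then $\kappa(\tilde\mu)=(k+\beta)u$ and $\mathsf{err}(\tilde\mu)=u^2$. Moreover,
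$$u\ge\frac{\beta-1}{4(k+\beta)}\ge\frac{(\sqrt2-1)\,\varepsilon}{4(1+\sqrt2)\,k}\ge\frac\varepsilon{24k}.$$
So $\mathsf{err}(\mu^t)\ge(\varepsilon/24k)^2$ for arbitrarily large $t$. This proves **part (b)**.

### 7.4 The sharp constant

Let $\beta^2=1+\varepsilon$ and $\sigma>0$. By Lemma 8, it suffices to prove
$$\log b=-\frac{\pi\sigma+o(1)}{4\sqrt\varepsilon}.\tag{15}$$
Fix $0<\delta<1$.

*Lower bound.* In (14), choose $\theta$ with $\sigma^2\theta^2=(1-\delta)\varepsilon$. Then $\beta|\chi|=1+\delta\varepsilon/2+O(\varepsilon^{3/2})$. For small $\varepsilon$, Lemma 9 applies with $\eta=\delta\varepsilon/4$ and $M=\omega+O(1)$. It gives
$$\log b\ge-\frac{\pi\sigma}{4\sqrt{(1-\delta)\varepsilon}}-O(\log(1/\varepsilon)).$$

*Upper bound.* Now choose $\theta$ and $M$ with $\sigma^2\theta^2=(1+\delta)\varepsilon$ and $\theta M=(1-\delta)\pi/2$. Define
$$f(x)=\begin{cases}\cos\theta x,&|x|\le M,\\ \cos(\theta M)\,e^{-(|x|-M)/2},&|x|>M.\end{cases}$$
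For small $\varepsilon$ we have $\theta\tan(\theta M)\le1/2$, so $f'$ jumps downward at $\pm M$. Hence $f''\le f/4$ in the sense of distributions.

Let $\bar z$ be the mean of $\nu$, and put $\psi(y)=\sqrt y\,f(\log y-\bar z/2)$. Then $\psi''(y)=y^{-3/2}(f''-f/4)(\log y-\bar z/2)$, so $\psi$ is concave. It is nonnegative and vanishes at $0$.

Let $m'$ be $m_{\mu^\infty}$ translated by $\bar z/2$. Since $f$ is even, (12) at the fixed point reads
$$\int\Big(\beta\int f(x+z-\bar z)\,\nu(dz)-f(x)\Big)\,m'(dx)\ge0.\tag{16}$$
For $|x|\le(1-\delta)M$, Taylor expansion and the exponential tails of $\nu$ give
$$\int f(x+z-\bar z)\,\nu(dz)=(1-\sigma^2\theta^2/2)\cos\theta x+O(\theta^3).$$
On this range, $\cos\theta x\ge\sin(\delta\pi/2)$. So the integrand in (16) is at most $-c_\delta\varepsilon$ there, for some $c_\delta>0$. Elsewhere it is at most $\beta$. Therefore
$$c_\delta\,\varepsilon\;m'\big(|x|\le(1-\delta)M\big)\le\beta\,m'\big(|x|>(1-\delta)M\big)\le Ce^{-(1-\delta)M/2}.$$
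Since $m'$ has total mass $b$,
$$\log b\le-\frac{(1-\delta)^2\,\pi\sigma}{4\sqrt{(1+\delta)\varepsilon}}+O(\log(1/\varepsilon)).$$
Letting $\varepsilon\to0$ and then $\delta\to0$ proves (15), and hence **part (c)**. ∎

## 8. Proof of Theorem 3

We use the enumeration of regular graphs completed by Liebenau and Wormald [15], following McKay and Wormald. For $1\le k\le n-2$ with $kn$ even, and $\alpha=k/(n-1)$, it is equivalent to
$$\mathbb P\big(\mathcal G(n,\alpha)\text{ is $k$-regular}\big)\sim\sqrt2\,e^{1/4}\,\mathbb P\big(\mathrm{Bin}(n-1,\alpha)=k\big)^n.$$
The binomial probability is at least $c/\sqrt k$, so the left side is at least $e^{-Cn\log2k}$.

Let $\mathbb P^\circ$ be the model in which the planted graph is $\mathcal G(n,\alpha)$, with the same background noise. The true law of $(X,G)$ is $\mathbb P^\circ$ conditioned on $X$ being $k$-regular. Its relative entropy with respect to $\mathbb P^\circ$ is therefore at most $Cn\log2k$.

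Under $\mathbb P^\circ$, the posterior is a product measure with marginals $\hat X_e^\circ=\gamma\mathbf 1\{e\in G\}$. Apply the chain rule, superadditivity of relative entropy with respect to a product measure, and Pinsker's inequality. They give
$$2\,\mathbb E\big\|\mathbb E[X\mid G]-\hat X^\circ\big\|_2^2\le Cn\log2k.$$
In the true model, each pair is planted with probability $\alpha$. Hence
$$\mathbb E\|X-\hat X^\circ\|_2^2=\binom n2\big(\alpha(1-\gamma)^2+(1-\alpha)p\gamma^2\big)=|H^*|\,(1-\gamma).$$
By orthogonality of conditional expectation, the minimum squared error equals this quantity minus $\mathbb E\|\mathbb E[X\mid G]-\hat X^\circ\|_2^2$. Dividing by $|H^*|=kn/2$ proves the theorem. ∎
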